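# Superdiffusion and Delocalization Transition in the Dual Random Dimer Model in Two and More Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The impurities of the dual random-dimer model are transparent at one energy, and a finite chain delocalizes when this resonance enters the band. We treat the infinite lattice in any dimension $d\ge2$, at fixed impurity strength and concentration. We prove that the states near a resonance inside the band contribute asymptotically $Kt^{3/2}$ to the mean-square displacement, and we compute $K$. When the sites are also coupled, however weakly, to an inhomogeneously broadened dark resonance, we locate the transition exactly: the displacement is of order $t^{3/2}$ for a resonance inside the band and at most diffusive for one outside. For continuously distributed impurities, a distant resonance localizes all states, while for $d\ge3$ a recent theorem on the Anderson model gives resonance energies at which a finite fraction of the states is extended.

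---

Short-range correlations can suppress Anderson localization [1] at isolated energies. In the random-dimer model and in its dual (DRDM) [2], an impurity does not reflect at a resonance energy $E_r$. If $E_r$ lies in the band, about $\sqrt N$ states of an $N$-site chain are extended and the mean-square displacement grows as $t^{3/2}$. For dimer chains, the time-averaged exponent was established rigorously in Ref. [3]. Schaff, Akdeniz and Vignolo [4] showed that the interspecies interaction of an ultracold mixture can move $E_r$ across the band edge while the impurities stay in place. Their transition belongs to finite chains, since the extended fraction vanishes as $N\to\infty$.

Less is known beyond one dimension. Correlated disorder with unscattered states in any dimension was proposed in Ref. [5], and the planar DRDM and its resonance were introduced in Ref. [6]. Superdiffusion due to impurities with scattering nodes has been predicted from scaling arguments and simulations [7], and exact exponents are known for the related mosaic operators [8]. For the ordinary Anderson model, transport and resolvent estimates have been proved in weak-coupling limits [9–11]. At fixed uniform disorder, recent preprints give pure point spectrum for $d=2$ [12], absolutely continuous spectrum at weak coupling for $d\ge3$ [13], and a proposed proof of normal diffusion for $d=3$ [14]. To our knowledge, no spreading law has been proved for the DRDM with $d\ge2$.

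In this article we prove such a law, with its prefactor and without time averaging, and we show that tuning the resonance drives a transition of the infinite system. The estimates near the resonance adapt the method of Black, Drogin and Hernández [10] to bounded disorder with a complex, energy-dependent coupling. The upper bounds use the Cauchy averaging inequality of Ref. [12], which we rederive in the form we need.

We set $\hbar=1$ and give the host lattice $\mathbb Z^d$, $d\ge2$, site energy $0$ and hopping $1$. Its Hamiltonian $H_0$ has dispersion $\varepsilon(k)=2\sum_j\cos k_j$. The disordered Hamiltonian is

$$H=E_r+S(H_0-E_r)S,\qquad S=\mathrm{diag}(s_x),\tag{1}$$

with hoppings $s_xs_y$ and site energies $E_r(1-s_x^2)$. The $s_x$ are independent and lie in a compact interval of $(0,\infty)$. Their law depends only on the parity of $x$. Let $w_x=s_x^{-2}$, and let $\bar w$ and $\kappa$ be the averages over the two sublattices of $\mathbb E w_x$ and $\kappa_x=\mathrm{Var}\,w_x$. We assume $\kappa>0$ and $E_r\ne0$.

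To obtain the DRDM, put an impurity on each even site with probability $p$, so that no two impurities are neighbors. Take $s_x=\tau$ on the impurities and $s_x=1$ elsewhere. An impurity of energy $\Delta\epsilon$ and hopping $\tau$ then corresponds to

$$E_r=\frac{\Delta\epsilon}{1-\tau^2},\qquad \bar w=1+\frac p2(\tau^{-2}-1),\qquad \kappa=\frac{p(1-p)}2(\tau^{-2}-1)^2 .$$

This is the resonance energy of Refs. [2,4]. It lies inside the band when

$$|\Delta\epsilon|<2d\,|\tau^2-1|.\tag{2}$$

The transparency of the impurities is visible in the Green's function. For $z=E_r+\lambda$, with $\lambda=e+i\eta$ and $\eta>0$,

$$G(z)=(H-z)^{-1}=S^{-1}\mathcal G S^{-1},\qquad \mathcal G=(H_0-E_r-\lambda w)^{-1}.\tag{3}$$

Thus the effective disorder is proportional to the detuning, whatever the strength of the impurities.

Let $\operatorname{tr}B=\frac12\sum_o\mathbb E B_{oo}$ be the trace per site, where $o$ runs over one even and one odd site. It is cyclic on bounded operators covariant under even translations. With $X_j$ the position operators and $P_W$ the spectral projector of $H$ on a set $W$, define

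$$M_W(t)=\sum_j\operatorname{tr}\,P_W\,[X_j(t)-X_j]^2P_W .$$

Then $M=M_{\mathbb R}\ge M_W$ is the disorder-averaged mean-square displacement of a particle released from one site. We also need the host quantities

$$\rho_E(x)=\int\frac{d^dk}{(2\pi)^d}\cos(k\cdot x)\,\delta(\varepsilon-E),\qquad \nu_E=\int\frac{d^dk}{(2\pi)^d}|\nabla\varepsilon|^2\delta(\varepsilon-E),$$

and we write $\rho=\rho_{E_r}(0)$ and $\nu=\nu_{E_r}$.

**Result A.** *Let $0<|E_r|<2d$. There is $\theta>0$ such that, for $W_t=\{E:|E-E_r|\le t^{-(1-\theta)/2}\}$,*

$$\lim_{t\to\infty}\frac{M_{W_t}(t)}{t^{3/2}}=K\equiv\frac{4\sqrt2}{3}\,\frac{\nu}{\sqrt{\rho\,\kappa\,\bar w}} .\tag{4}$$

*In particular, $\liminf_{t\to\infty}M(t)/t^{3/2}\ge K>0$.*

To control the rest of the spectrum we attach two immobile levels to each site, as in electromagnetically induced transparency [15]:

$$H_g=\begin{pmatrix}H&g&0\\ g&U&1\\ 0&1&E_r\end{pmatrix},\qquad U=\mathrm{diag}(u_x).\tag{5}$$

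The $u_x$ are independent of each other and of $S$, with Lorentzian density $1/[\pi(1+u^2)]$. The disorder remains static and the evolution unitary, and the added levels do not scatter at $E_r$. We define $M_g$ like $M$, summing the trace over the three components, so that $M_0=M$.

**Result B.** *For every $g>0$ and all large $t$,*

$$\begin{aligned}c\,t^{3/2}\le M_g(t)&\le C\,t^{3/2}&&\text{if }0<|E_r|<2d,\\ M_g(t)&\le C\,t\ln t&&\text{if }|E_r|=2d,\\ M_g(t)&\le C\,t&&\text{if }|E_r|>2d.\end{aligned}\tag{6}$$

*In the first case, $\lim_{g\to0}\limsup_{t\to\infty}|t^{-3/2}M_g(t)-K|=0$.*

Here and below, $c$ and $C$ are positive constants that may depend on the parameters of the model. The last result concerns $H$ itself, with a continuous distribution of impurities.

**Result C.** *Let all $w_x$ be uniform on the same interval $[w_-,w_+]\subset(0,\infty)$. For large $|E_r|$, $M(t)$ is bounded and the spectrum is almost surely pure point. For $d\ge3$, the theorem of Ref. [13] implies that there is an open interval $I_d$ such that, for almost every $E_r\in I_d$, the absolutely continuous spectrum almost surely contains a neighborhood of $E_r$.*

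We begin the proofs by relating the spreading to the conductivity. The velocities are $V_j=i[H,X_j]=Sv_jS$, with $v_j=i[H_0,X_j]$. Both are imaginary and antisymmetric, while $G$ and $\mathcal G$ are symmetric. Set

$$\sigma(z)=\sum_j\operatorname{tr}(V_j\,\mathrm{Im}\,G)^2=\sum_j\operatorname{tr}(v_j\,\mathrm{Im}\,\mathcal G)^2=\frac{\eta^2}2\sum_{o,x}|x-o|^2\,\mathbb E|G_{xo}|^2 .\tag{7}$$

The last form follows from $[X_j,G]=-G[X_j,H]G$ and $\mathrm{Im}\,G=\eta G^*G$. Introduce the finite positive measure $\mu(dE_1dE_2)=\sum_j\operatorname{tr}P_{dE_1}V_jP_{dE_2}V_j$, and put $\omega=E_1-E_2$. Then

$$M(t)=\int\frac{2-2\cos\omega t}{\omega^2}\,d\mu,\qquad I(\eta)\equiv\int\sigma(E+i\eta)\,dE=\int\frac{2\pi\eta}{\omega^2+4\eta^2}\,d\mu .\tag{8}$$

Restricting $\mu$ to $E_1\in W$ gives $M_W$. The same relations hold for $H_g$. We will use three consequences.

First, comparison of the two kernels gives

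$$M(t)\le(4t/\pi)\,I(1/t).\tag{9}$$

Second, if $c\le\eta^{1/2}I(\eta)\le C$ for small $\eta$, then $M(t)\ge ct^{3/2}$. Indeed, the upper bound gives $\mu(|\omega|\le r)\le Cr^{1/2}$, so the frequencies $|\omega|>1/t$ contribute at most $Cyt^{1/2}$ to $I(y/t)$. For small fixed $y$, the lower bound then forces $\mu(|\omega|\le1/t)\ge ct^{-1/2}$.

Third, along any sequence $t\to\infty$, and even if $\mu$ depends on $t$,

$$(y/t)^{1/2}I(y/t)\to a\ \text{ for all }y>0\quad\Longrightarrow\quad t^{-3/2}M(t)\to\frac{8\sqrt{2\pi}}{3\pi^2}\,a .\tag{10}$$

To see this, let $\tilde\mu$ be the image of $t^{1/2}\mu$ under $u=|\omega|t$. The hypothesis says that $\int2\pi y(u^2+4y^2)^{-1}d\tilde\mu$ converges to its value for the measure $(2a/\pi^2)u^{-1/2}du$. The functions $(1+u^2)/(u^2+4y^2)$ span a dense subspace of $C[0,\infty]$, since differentiation at $y=1/2$ generates all powers of $(1+u^2)^{-1}$. Hence $\tilde\mu/(1+u^2)$ converges weakly, with no mass at infinity. Equation (10) follows from $\int_0^\infty(2-2\cos u)u^{-5/2}du=\frac43\sqrt{2\pi}$.

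The central estimate is a Drude formula. For $0<|E_r|<2d$ and small $\theta>0$, we show that

$$\sigma(E_r+e+i\eta)=\frac{\pi\nu\,[1+o(1)]}{2\,(\bar w\eta+\pi\rho\kappa e^2)}\qquad(\eta\to0),\tag{11}$$

uniformly in $|e|\le\eta^{1/2-\theta}$. We write $A\prec B$ if $A\le C\eta^{-n\theta}B$ with a numerical constant $n$, and we fix $\theta$ at the end. In particular, $|\lambda|^2\prec\eta$ and $\ln(1/\eta)\prec1$. The proof has five steps.

(i) *Host lattice.* Near $E_r$, $\rho_E(0)$ is Hölder continuous, $\nu_E$ is continuous, and

$$|\rho_E(x)|\le C(1+|x|)^{-1/3}.\tag{12}$$

For $d=2$ this follows by stationary phase, since the energy curves are smooth and have nonzero curvature when $0<|E|<4$.

For $d\ge3$, $\rho_E(x)$ is the Fourier transform in time of $\prod_j(-i)^{x_j}J_{x_j}(2t)$. The Bessel functions obey $|J_n(t)|\le C\min(t^{-1/3},|t^2-n^2|^{-1/4})$ [16], so that $\int_T^{2T}J_n^2\,dt\le C$. Each interval $[T,2T]$ therefore contributes at most $CT^{-1/3}$. Times below $\max_j|x_j|/6$ give an exponentially small term, because $|J_n(2t)|\le t^n/n!$. This proves (12). At fixed $x$ the product is $O(t^{-3/2})$, which gives Hölder continuity, and $\nu_E$ is a finite combination of the $\rho_E(x)$.

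Consequently the diagonal of $R_0(\zeta)=(H_0-\zeta)^{-1}$ is continuous up to the real axis near $E_r$, and its imaginary part at $E_r$ is $\pi\rho$. For $\zeta$ near $E_r$ with $\mathrm{Im}\,\zeta\ge c\eta$, we also have

$$\big\||R_0(\zeta)|^{1/2}\big\|_{\ell^2\to\ell^4}\prec\eta^{-1/4+b},\qquad b=\frac1{24d}.\tag{13}$$

This is the Tomas–Stein argument. The square of the left side is the $\ell^{4/3}\to\ell^4$ norm of $|R_0|$. Energies away from $E_r$ contribute a bounded operator, and by (12) the remaining kernel is $\prec(1+|x|)^{-1/3}$. Cut it at $|x|=\eta^{-1/(2d)}$. The inner part has $\ell^{4/3}\to\ell^4$ norm $\prec\eta^{-1/4}$ and $\ell^2\to\ell^2$ norm $\prec\eta^{-1/2}$, by Young's inequality. The outer part thus has $\ell^2\to\ell^2$ norm at most $C/\eta$, and its entries are $\prec\eta^{1/(6d)}$. Interpolation bounds it by $\eta^{-1/2+2b}$ in the sense of $\prec$.

A deterministic difference between the sublattices can be removed. Let $\alpha_x$ take small values $\alpha_\pm$ on the two sublattices, with $\mathrm{Im}\,\alpha_\pm>0$. Then

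$$(H_0-E_r-\alpha)^{-1}=DR_0(\zeta)D,\qquad \zeta=E_r\sqrt{\Big(1+\frac{\alpha_+}{E_r}\Big)\Big(1+\frac{\alpha_-}{E_r}\Big)},\tag{14}$$

where $D_x=[\zeta/(E_r+\alpha_x)]^{1/2}=1+O(|\alpha|)$. The identity holds because $D_xD_y=1$ on every bond. Since $\zeta$ is real for real $\alpha$, we have $\mathrm{Im}\,\zeta=\frac12\mathrm{Im}(\alpha_++\alpha_-)[1+O(|\alpha|)]$.

(ii) *Bounds valid for every configuration.* The Ward identity $\mathrm{Im}\,\mathcal G=\eta\,\mathcal G^*w\,\mathcal G$ gives $\|\mathcal G\|\le C/\eta$. The inverses of $\mathcal G$ and $R_0(E_r+i|\lambda|)$ differ by $O(|\lambda|)$, and the columns of the latter have norm $O(|\lambda|^{-1/2})$. For all small $\lambda$, the resolvent identity therefore gives

$$\|\mathcal G\delta_x\|_2\le C|\lambda|^{1/2}/\eta,\qquad \mathrm{Im}\,\mathcal G_{xx}\le C|\lambda|/\eta,\qquad|\mathcal G_{xx}|\le C|\lambda|/\eta ,\tag{15}$$

where $\delta_x$ is the state on site $x$. The first two bounds need only a bounded density of states near $E_r$, so they also hold at $|E_r|=2d$.

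If $w_x$ changes by $\Delta$ within its allowed interval, the new Green's function satisfies

$$\mathcal G'\delta_x=q\,\mathcal G\delta_x,\qquad\mathcal G'_{yy'}-\mathcal G_{yy'}=\lambda\Delta q\,\mathcal G_{yx}\mathcal G_{xy'},\qquad q=1+\lambda\Delta\,\mathcal G'_{xx}.\tag{16}$$

By (15), $|q|\prec1$.

(iii) *Bounds valid with high probability.* Outside an event of probability smaller than any power of $\eta$,

$$|\mathcal G_{oo}|\prec1,\qquad\|\mathcal G\delta_o\|_2\prec\eta^{-1/2},\qquad\|\mathcal G\delta_o\|_4\prec\eta^{-1/4+b}.\tag{17}$$

Let $\xi=w-\mathbb Ew$. By the Combes–Thomas bound $|\mathcal G_{xy}|\le C\eta^{-1}\exp(-c\eta|x-y|)$, we may set $\xi=0$ outside a cube of side $\eta^{-2}$ centered at $o$. Equation (14) with $\alpha=\lambda\,\mathbb Ew$ gives $\mathcal G=D\tilde{\mathcal G}D$, where $\tilde{\mathcal G}=(H_0-\zeta-\lambda D^2\xi)^{-1}$.

Put $\eta_1=\eta^{1-3\theta}$ and $Q=|R_0(\zeta+i\eta_1)|^{1/2}$. Then $\|Q\|^2\le1/\eta_1$ and $\|Q\delta_x\|_2^2\le C\ln(1/\eta)$. The contribution of each sublattice to $Q\xi Q$ is a sum of $O(\eta^{-2d})$ independent, centered, Hermitian matrices of rank one. Their squares are bounded by deterministic matrices whose sum is at most $C\ln(1/\eta)Q^2$. The matrix Hoeffding inequality [17] yields

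$$\mathbb P\big(\|\lambda QD^2\xi Q\|>\tfrac12\big)\le C\eta^{-2d}\exp[-c\eta^{-\theta}/\ln(1/\eta)] .$$

Outside this event, the Born series gives $\mathcal G_1\equiv(\tilde{\mathcal G}^{-1}-i\eta_1)^{-1}=QB_1Q$ with $\|B_1\|\le2$. The identity

$$\tilde{\mathcal G}=\mathcal G_1-i\eta_1\mathcal G_1^2-\eta_1^2\,\mathcal G_1\tilde{\mathcal G}\mathcal G_1$$

then gives $\tilde{\mathcal G}=QB_2Q$ with $\|B_2\|\le C\eta_1/\eta\prec1$. Together with (13) and the Ward identity, this proves (17). Since $\|\mathcal G\|\le C/\eta$ always holds, we may use (17) inside expectations.

(iv) *Fluctuations.* Define

$$m_x=\mathbb E\,\mathcal G_{xx},\qquad\alpha_x=\lambda\,\mathbb Ew_x+\lambda^2\kappa_xm_x,\qquad R=(H_0-E_r-\alpha)^{-1}.$$

As $|m_x|\prec1$ and $\mathrm{Im}\,m_x>0$,

$$\mathrm{Im}\,\alpha_x=\eta\,\mathbb Ew_x+e^2\kappa_x\,\mathrm{Im}\,m_x+o(\eta)\ge c\eta .\tag{18}$$

Step (i) gives $\|R\|\le C/\eta$, $\|R\delta_o\|_2\le C\eta^{-1/2}$ and $\|R\|_{\ell^2\to\ell^4}\prec\eta^{-3/4+b}$.

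For a deterministic vector $\psi$, Eq. (16) and the Efron–Stein inequality give

$$\mathrm{Var}\,(\mathcal G\psi)_o\prec\eta\;\mathbb E\big[\|\mathcal G\delta_o\|_4^2\,\|\mathcal G\psi\|_4^2\big].$$

We use this for $\psi=\delta_o$ and for $\psi=vR^*\delta_o$, where $v$ is any of the $v_j$. In the second case, translation invariance lets us exchange rows and columns:

$$\sum_o\mathbb E\|\mathcal GvR^*\delta_o\|_4^4=\sum_o\mathbb E\|Rv\,\mathcal G^*\delta_o\|_4^4\prec\eta^{-5+4b}.$$

The mean of $(\mathcal GvR^*)_{oo}$ vanishes, because inversion about $o$ preserves the ensemble and reverses $v$. Its complex conjugate is $-(\mathcal G^*vR)_{oo}$. Hence

$$\mathbb E|\mathcal G_{oo}-m_o|^2\prec\eta^{4b},\qquad\mathbb E|(\mathcal G^*vR)_{oo}|^2\prec\eta^{-2+4b}.\tag{19}$$

(v) *Replacement of $\mathcal G$ by $R$.* For a covariant operator $B$, the resolvent identity gives

$$\operatorname{tr}(\mathcal G-R)B=\frac12\sum_o\mathbb E\big[(\lambda\xi_o-\lambda^2\kappa_om_o)F\big],\qquad F=(\mathcal GBR)_{oo}.$$

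With $\partial=\partial/\partial w_o$, Taylor's formula gives $\mathbb E\,\xi_oF=\kappa_o\mathbb E\,\partial F+O(\mathbb E\sup_{w_o}|\partial^2F|)$. Write $\partial F=\lambda\mathcal G_{oo}F+Z$, where $Z$ comes from differentiating $B$. Then

$$|\operatorname{tr}(\mathcal G-R)B|\le C\sum_o\mathbb E\Big[|\lambda|^2|\mathcal G_{oo}-m_o||F|+|\lambda||Z|+|\lambda|\sup_{w_o}|\partial^2F|\Big].\tag{20}$$

By (16), the bounds (17) remain valid under the supremum.

First let $B$ project on one sublattice. Then $Z=0$, $|F|\prec\eta^{-1}$ and $|\partial^2F|\prec1$, so $|m_o-R_{oo}|\prec\eta^{2b}$. For small $\theta$ it follows that $\mathrm{Im}\,m_o\to\pi\rho$. By (18), the parameter $\zeta$ associated with $R$ in (14) satisfies

$$\gamma\equiv\mathrm{Im}\,\zeta=(\bar w\eta+\pi\rho\kappa e^2)[1+o(1)].$$

Next let $B=v\Gamma v$, with $\Gamma$ one of $R,R^*,\mathcal G,\mathcal G^*$. Now $|F|\prec\eta^{-2}$. In the first two cases $Z=0$. In the third, $Z$ contains the factor $(\mathcal Gv\mathcal G)_{oo}$, which vanishes by antisymmetry. In the fourth,

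$$Z=\bar\lambda\,(\mathcal Gv\mathcal G^*)_{oo}(\mathcal G^*vR)_{oo},\qquad \partial Z=\big(\lambda\mathcal G_{oo}+2\overline{\lambda\mathcal G_{oo}}\big)Z .$$

Thus $\mathbb E|\lambda Z|\prec\eta^{-1+2b}$ by (19), and $|\partial^2F|\prec\eta^{-1}$ in all four cases. The right side of (20) is therefore $\prec\eta^{-1+2b}$. Taking adjoints gives the same bound for $\mathcal G^*-R^*$, so both factors $\mathcal G$ in (7) can be replaced by $R$ with this error.

Finally, dropping $D$ from $R=DR_0D$ costs $O(|\lambda|/\gamma)$, since $\operatorname{tr}R_0^*R_0\le C/\gamma$. What remains is

$$\int\frac{\gamma^2\,\nu_E\,dE}{[(E-\mathrm{Re}\,\zeta)^2+\gamma^2]^2}=\frac{\pi\nu}{2\gamma}[1+o(1)] .$$

As $\gamma\prec\eta$, all errors are $o(1/\gamma)$ once $\theta$ is small compared with $b$. This proves (11).

We can now prove Result A. Fix $y>0$, put $\eta=y/t$, and let $r=t^{-(1-\theta)/2}$ be the half-width of $W_t$. Equation (11) gives

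$$\eta^{1/2}\int_{W_t}\sigma(E+i\eta)\,dE\to a\equiv\frac{\pi^2\nu}{2\sqrt{\pi\rho\kappa\bar w}} .\tag{21}$$

We must replace the restriction $E\in W_t$ by $E_1\in W_t$. We have $\sigma=\int L(E_1-E)L(E_2-E)\,d\mu$, with $L(u)=\eta/(u^2+\eta^2)\le1/\eta$. The $E_1$ marginal of $\mu$ is at most a constant times the density-of-states measure $\mathcal N$ of $H$. The replacement therefore changes the integral by at most

$$C\int\frac{\mathcal N(dE_1)}{\eta+\mathrm{dist}(E_1,\partial W_t)} .$$

Since $m_o$ is bounded by step (v), intervals of length $\eta$ within $2r$ of $E_r$ have $\mathcal N$-measure $O(\eta)$. The error is thus $O(\ln t+1/r)=o(t^{1/2})$. Applying (10) to the restricted measure gives (4).

We turn to Result B. Eliminating the two added levels, the first block of $(H_g-z)^{-1}$ is $\hat G=[H-\mathrm{diag}\,\phi(u_x)]^{-1}$, where

$$\phi(u)=z+\frac{g^2}{u-z+1/\lambda}.$$

This function is bounded and holomorphic for $\mathrm{Im}\,u\le0$, and there $\mathrm{Im}\,\phi\ge\eta$. As in the Lloyd model [18], averaging $\hat G$ over $U$ amounts to setting every $u_x=-i$. Put

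$$\Phi(z)=\phi(-i)=z+\frac{g^2\lambda}{1-\lambda(z+i)},\qquad\mathrm{Im}\,\Phi=\eta+g^2\,\frac{\eta+(1+\eta)|\lambda|^2}{|1-\lambda(z+i)|^2}.\tag{22}$$

The conductivity $\sigma_g$ of $H_g$ is bracketed by that of $H$:

$$\frac{\eta^2}{(\mathrm{Im}\,\Phi)^2}\,\sigma(\Phi)\le\sigma_g(z)\le\sigma(\Phi).\tag{23}$$

For the lower bound, keep only the first block in the last form of (7), and use $\mathbb E_U|\hat G_{xo}|^2\ge|G_{xo}(\Phi)|^2$.

For the upper bound, note that the velocity acts only in the first block. Work in a periodic box, and fix all variables except $u_x$, allowing the other $u_y$ to be real or equal to $-i$. The rank-one formula gives

$$\hat G(u_x)=\hat G(-i)+f(u_x)\,\psi\psi^{T},\qquad\psi=\hat G(-i)\delta_x .$$

The function $f$ is bounded and holomorphic in the lower half-plane, so its average is $f(-i)=0$. The term of $\mathrm{Tr}(V_j\,\mathrm{Im}\,\hat G)^2$ linear in $f$ and $\bar f$ therefore averages to zero. Antisymmetry gives $\psi^TV_j\psi=0$ and $\psi^TV_j\bar\psi=-\psi^*V_j\psi$, so the quadratic term is

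$$-\tfrac12|f|^2(\psi^*V_j\psi)^2\le0 .$$

Replacing $u_x$ by $-i$ can thus only increase the average. We do this at every site in turn and then remove the box, using the Combes–Thomas bound at fixed $\eta$. This proves (23).

To integrate (23), let $h(z)=\operatorname{tr}G(\Phi(z))$. It is the Stieltjes transform of a probability measure, so $\int\mathrm{Im}\,h\,dE=\pi$. On bounded energy intervals, (22) gives

$$\sigma(\Phi)\le\frac{C\,\mathrm{Im}\,h}{\mathrm{Im}\,\Phi}\le\frac{C\,\mathrm{Im}\,h}{\eta+e^2}.\tag{24}$$

For large $|E|$ we have $\sigma(\Phi)\le C/E^2$. Energies outside a fixed neighborhood of $E_r$ therefore contribute $O(1)$ to $I_g=\int\sigma_g\,dE$.

If $|E_r|>2d$, Eq. (1) shows that $E_r$ is at a positive distance from the spectrum of $H$. Then $\sigma(\Phi)$ is bounded near $E_r$ as well, and (9) gives $M_g\le Ct$.

If $|E_r|\le2d$, Eqs. (15) and (22) show that $\mathrm{Im}\,h(E_r+ir)\le C$ for small $r$. The Poisson formula then gives

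$$\int_{|e|\le r}\mathrm{Im}\,h(E_r+e+i\eta)\,de\le2\pi r\,\mathrm{Im}\,h(E_r+ir+i\eta)\le Cr .\tag{25}$$

Suppose first that $|E_r|=2d$. Then $H-E_r$ has a fixed sign, and $\sum_jv_j^2\le4|H_0-E_r|$ implies $\sum_jV_j^2\le C|H-E_r|$. Using $(H-E_r)G(\Phi)=1+(\Phi-E_r)G(\Phi)$, we find near $E_r$

$$\sigma(\Phi)\le C\,\frac{|\mathrm{Im}[(\Phi-E_r)h]|}{\mathrm{Im}\,\Phi}\le\frac{C|\lambda|\,\mathrm{Im}\,h}{\eta+e^2}+C|h| .$$

By (25), the first term contributes $O(1)$ on $|e|\le\sqrt\eta$ and on each larger dyadic shell. The second integrates to $O(\ln(1/\eta))$. Hence $M_g\le Ct\ln t$.

Now let $0<|E_r|<2d$. By (24) and (25), the shell $r\le|e|\le2r$ contributes at most $C/r$ to $I_g$. The region $|e|>\eta^{(1-\theta)/2}$ thus gives $o(\eta^{-1/2})$. In the remaining region,

$$\mathrm{Re}\,\Phi-E_r=(1+g^2)e+O(|\lambda|^2),\qquad\mathrm{Im}\,\Phi=[(1+g^2)\eta+g^2e^2][1+o(1)],$$

and (11) applies at $\Phi$. Setting $e=\sqrt\eta\,u$ in (23), we find that all limit points of $\eta^{1/2}I_g(\eta)$ lie in $[a_2(g),a_0(g)]$, where

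$$a_n(g)=\frac{\pi\nu}2\int_{-\infty}^{\infty}\frac{(1+g^2+g^2u^2)^{-n}\,du}{\bar w(1+g^2+g^2u^2)+\pi\rho\kappa(1+g^2)^2u^2}.$$

Both numbers are positive and finite. The first two consequences of (8) now give the first line of (6).

Both numbers also tend to $a$ as $g\to0$. Given any sequence $g_n\to0$, take any $t_n\to\infty$ so large that $\eta^{1/2}I_{g_n}(\eta)$ is within $1/n$ of $[a_2(g_n),a_0(g_n)]$ for all $\eta\le n/t_n$. Equation (10) gives $t_n^{-3/2}M_{g_n}(t_n)\to K$, which completes the proof of Result B.

It remains to prove Result C. Its first part follows the fractional-moment method [19]. By (1), the spectrum of $H$ is at distance at least $(|E_r|-2d)/w_+$ from $E_r$. For large $|E_r|$, the detuning $|e|$ is therefore large at all energies within distance $1$ of the spectrum.

Write $\mathcal G_{0x}=\mathcal G_{00}\chi_x$ and $\mathcal G_{00}=-1/(\lambda w_0+\Sigma)$. Here $\chi_x$ and $\Sigma$ do not depend on $w_0$, and $\mathrm{Im}\,\Sigma\ge0$. Integration over $w_0$ gives

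$$\mathbb E_{w_0}|\mathcal G_{00}|^{1/2}\le C|e|^{-1/2},\qquad\mathbb E_{w_0}\mathrm{Im}\,\mathcal G_{00}\le C/|e|,$$

with $C$ depending only on $w_\pm$, also when other sites are deleted. Applying the first bound to each step of the self-avoiding-walk expansion gives $\mathbb E|\chi_x|^{1/2}\le2^{-|x|}$ for large $|e|$. For $x\ne0$, the Ward identity gives

$$\eta\,w_-|\mathcal G_{0x}|^2\le\frac{|\chi_x|^2}{1+|\chi_x|^2}\,\mathrm{Im}\,\mathcal G_{00}\le|\chi_x|^{1/2}\,\mathrm{Im}\,\mathcal G_{00}.$$

Hence $\sigma\le C\eta$ near the spectrum, by (7). The other energies contribute $O(\eta^2)$ to $I$, so (9) shows that $M$ is bounded. The RAGE theorem then excludes continuous spectrum.

For the second part we use two results on the Anderson model with independent site energies uniform on $[-\beta,\beta]$. The theorem of Ref. [13] states that for $d\ge3$ there are a nonempty open interval $I_d\subset(-2d,0)$ and $\beta_d>0$ such that, for each $0<\beta<\beta_d$, the spectrum in $I_d$ is almost surely purely absolutely continuous. By Ref. [20], the density of states is positive almost everywhere in the spectrum. Together, they show that

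$$G'=(H_0-e\xi-E'-i\eta)^{-1}$$

satisfies $\liminf_{\eta\to0}\mathrm{Im}\,G'_{00}>0$ with positive probability, for each small $e\ne0$ and almost every $E'\in I_d$.

Take $E'=E_r+\bar we$. The inverses of $\mathcal G$ and $G'$ differ by $O(\eta)$, and both operators have norm $O(1/\eta)$. The norms of $\mathcal G\delta_0$ and $G'\delta_0$ are therefore comparable uniformly in $\eta$. By the Ward identity, so are $\mathrm{Im}\,G_{00}$ and $\mathrm{Im}\,G'_{00}$.

The change of variables $(e,E')\mapsto(e,E_r)$ preserves null sets. By Fubini's theorem, for almost every $E_r\in I_d$, the averaged absolutely continuous spectral density of $H$ is positive almost everywhere near $E_r$. The absolutely continuous spectrum is almost surely a fixed set, so it contains this neighborhood. Result C follows.

In conclusion, the resonance of the DRDM produces superdiffusion in every dimension $d\ge2$, for impurities of any fixed strength, and the resonant states obey the explicit law (4). With an arbitrarily weak coupling to the levels (5), condition (2) gives the exact boundary of a dynamical transition of the infinite lattice. For uniform $w_x$ and $d\ge3$, changing only the site energies takes the same sample from complete localization to a finite fraction of extended states. This last statement alone relies on the theorem of the preprint [13]. We have not proved a matching upper bound on the full displacement at $g=0$, since the limit $g\to0$ in Result B is taken after $t\to\infty$, and we have not treated $E_r=0$.
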